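\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}

\numberwithin{equation}{section}

\begin{document}

\title[Attracting cycles in $K(f)$ for $f$ entire]{Attracting cycles in the set where \\ the iterates of an entire function are bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fatou proved that a polynomial has only finitely many attracting cycles. We establish a sharp local form of this theorem, valid for every entire function and indeed for every holomorphic map defined near a compact set: the multipliers $\lambda$ of the attracting cycles in a compact set satisfy $\sum 1/\log (e/(1-|\lambda|))<\infty$. Finiteness itself fails. Among entire functions with no critical points and an indifferent fixed point, a generic one has infinitely many attracting cycles converging to that point, with multipliers which show that our condition cannot be improved. We also give an explicit bound in terms of the maximum modulus, and construct an entire function with infinitely many parabolic cycles and Siegel cycles in the unit disc.
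\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

For an entire function $f$, with iterates $f^n$, let
\[ K(f)=\{z\in\C : \sup_n |f^n(z)|<\infty\}. \]
The subject of this paper is the periodic behaviour that can occur in a bounded part of $K(f)$. Standard references for complex dynamics are \cite{B,Mil}, and the terms we need are collected at the end of this section.

When $f$ is a polynomial of degree $d\geq 2$, the interior of $K(f)$ is governed by two finiteness theorems. There are no wandering domains \cite{Su}, and there are at most $d-1$ attracting cycles, because each of them attracts a critical point \cite{F}. The second bound holds more generally for non-repelling cycles \cite{DH,Sh}, and there are versions of both theorems for entire functions with finitely many singular values \cite{EL}.

Neither theorem is true for all entire functions. For instance, $z-\sin z$ has a superattracting fixed point at every multiple of $2\pi$; see also \cite{ER}, on a Newhouse phenomenon for entire functions. But these fixed points tend to infinity, and it is natural to ask what remains of the two theorems if attention is restricted to orbits in a fixed compact set.

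Osborne \cite{O} studied this for the \emph{strongly polynomial-like} functions, which have polynomial-like restrictions to a sequence of domains exhausting the plane. He used the Straightening Theorem \cite{DH} to prove that the interior of $K(f)$ then consists of bounded, non-wandering Fatou components \cite[Theorem 1.4(b)]{O}. Straightening also shows that such a function has only finitely many non-repelling cycles in each compact set.

For a general entire function no such reduction to polynomials is available. Even so, the local form of Sullivan's theorem is now known to hold. Building on an argument of Ye \cite{Y}, Prochorov, Rempe and Waterman \cite{PRW}, and independently Drach, Pardo-Sim\'on and U\v{c}akar \cite{DPU}, have shown that $K(f)$ never contains a wandering domain.

Here we obtain the local form of Fatou's theorem. It needs no hypothesis on singular values or growth, and $f$ need not be entire.

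\begin{theorem}
\label{main}
Let $f$ be holomorphic on an open set $O\subset\C$ and constant on no component of $O$, and let $X\subset O$ be compact. Then
\begin{equation}
\label{series}
\sum_{\mathcal C} \Big(\log\frac{e}{1-|\lambda(\mathcal C)|}\Big)^{-1}<\infty,
\end{equation}
where the sum is over all attracting cycles $\mathcal C\subset X$ and $\lambda(\mathcal C)$ is the multiplier of~$\mathcal C$.
\end{theorem}

\begin{corollary}
\label{rate}
Let $f$ and $X$ be as in Theorem \ref{main}.
\begin{enumerate}[(a)]
\item For each $\eps>0$, only finitely many cycles in $X$ have a multiplier of modulus at most $1-\eps$.
\item If $X$ contains infinitely many attracting cycles, and their multipliers are listed so that $|\lambda_1|\leq|\lambda_2|\leq\cdots$, then
\[ (1-|\lambda_n|)^{1/n}\to 0 \quad\text{as } n\to\infty. \]
\end{enumerate}
\end{corollary}

Thus the multipliers approach the unit circle faster than any geometric sequence. One might suspect that the situation in part (b) never arises. In fact it arises for entire functions, even generically in a natural space, and no faster rate can be guaranteed. Let $\cL$ be the set of entire functions $f$ which have no critical points and satisfy $f(0)=0$ and $|f'(0)|=1$. We give $\cL$ the topology of locally uniform convergence. By Hurwitz's theorem it is closed in the space of entire functions, so it is a Baire space.

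\begin{theorem}
\label{generic}
Let $(c_n)$ be a sequence of positive numbers tending to infinity. There is a dense $G_\delta$ subset of $\cL$, each of whose members $f$ has the following property. For every $r>0$ there are infinitely many $n$ such that the disc $\{|z|<r\}$ contains $n$ attracting cycles of $f$ whose multipliers satisfy
\[ 1-|\lambda|>e^{-c_n n}. \]
In particular, a transcendental entire function can have infinitely many attracting cycles in the unit disc.
\end{theorem}

We know of no earlier example of an entire function with infinitely many attracting cycles in a bounded set. So, of the two finiteness theorems for polynomials, one survives localisation intact and the other survives only in the weighted form (\ref{series}).

\begin{remarks*}
\begin{enumerate}[1.]
\item The weight in (\ref{series}) is optimal. Put $L=\log(e/(1-|\lambda|))$, and let $h$ be any positive increasing unbounded function such that $h(t)/t$ is decreasing. Theorem \ref{generic}, with $c_n=\sqrt{h(n)}$, gives entire functions for which $\sum h(L)/L$, taken over the attracting cycles in the unit disc, diverges.
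\item For the functions in Theorem \ref{generic} the origin is a Cremer point, since Siegel points and parabolic points are not accumulated by cycles. Small cycles at Cremer points were studied by Yoccoz \cite{Yo} and P\'erez-Marco \cite{PM1}. For a polynomial, all but finitely many of them are repelling.
\item Theorem \ref{main} also holds for meromorphic $f$, since the cycles in $X$ lie in the compact set $X\cap f^{-1}(X)$, which contains no poles.
\end{enumerate}
\end{remarks*}

For entire functions there is an explicit version of Theorem \ref{main}, in which the number of critical points is the main term. We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and $M(r,f)$ for the maximum of $|f|$ on $\{|z|=r\}$.

\begin{theorem}
\label{explicit}
There is an absolute constant $C$ with the following property. Let $f$ be an entire function with at least two attracting cycles in $D(0,r)$, and let $R\geq 60r$ and $0<\eps<1$. Consider the cycles in $D(0,r)$ whose multipliers have modulus at most $1-\eps$ and whose immediate basins contain no critical point lying in $D(0,R)$. Their number is at most
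\begin{equation}
\label{bound}
\frac{2}{\log (R/8r)}\,\log\Big(\frac{C}{\eps}\log\Big(2+\frac{M(2R,f)}{R}\Big)\Big).
\end{equation}
Hence the total number of cycles in $D(0,r)$ with multiplier of modulus at most $1-\eps$ exceeds the number of critical points in $D(0,R)$ by at most $(\ref{bound})$.
\end{theorem}

\begin{remark*}
Two global results are obtained by letting $R\to\infty$. If $f$ is a polynomial then (\ref{bound}) tends to $0$, and we recover Fatou's bound $d-1$. If $f$ has finite lower order $\mu$, then at most $\max\{1,2\mu\}$ attracting cycles have no critical point in their immediate basins. For functions of finite order, a bound of this kind also follows from a theorem of Bergweiler and Eremenko \cite{BE} together with the Denjoy--Carleman--Ahlfors theorem.
\end{remark*}

The weight in (\ref{series}) tends to zero as $|\lambda|\to1$, and accordingly there is no local bound on the number of indifferent cycles.

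\begin{theorem}
\label{indiff}
There is a transcendental entire function with no critical points which has infinitely many parabolic cycles, and infinitely many Siegel cycles, in the unit disc.
\end{theorem}

The proof of Theorem \ref{main} is based on the logarithm $u$ of the factor by which $f$ contracts the hyperbolic metric of a basin. The values of $u$ along a cycle add up to $\log(1/|\lambda|)$. It is classical that such a function is subharmonic, and local bounds for similar functions are the key step in \cite{DPU,PRW}, where they are used to control hyperbolic area. The additional observation here is that $u$ vanishes on the boundary of the basin. Carleman's method then shows that $u$ is exponentially small in a thin basin, and disjoint basins in a bounded region have to be thin.

In the examples we perturb $f$ inside a Siegel disc. Because $f$ has no critical points, the disc is unbounded. This allows us to insert \emph{any} small perturbation of the rotation, since the region in which the interpolation takes place is soon carried out of the bounded part of the plane where $f$ must be preserved.

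The paper is arranged as follows. The function $u$ is studied in Section \ref{defect}, and Section \ref{proofs} contains the proofs of Theorems \ref{main} and \ref{explicit} and Corollary \ref{rate}. The surgery is carried out in Section \ref{surgery}. It is applied in Section \ref{examples} to prove Theorems \ref{generic} and \ref{indiff}.

\medskip
\textbf{Background and terminology}

A \emph{cycle} of period $p$ is the orbit $\{x_0,\ldots,x_{p-1}\}$ of a point of exact period $p$, and its \emph{multiplier} is $\lambda=(f^p)'(x_0)$. The cycle is \emph{attracting} if $|\lambda|<1$ (this includes $\lambda=0$), \emph{indifferent} if $|\lambda|=1$ and \emph{repelling} otherwise. The \emph{immediate basin} of an attracting cycle of an entire function is the union of the Fatou components that meet it.

An indifferent cycle is \emph{parabolic} if $\lambda$ is a root of unity. Otherwise it is a \emph{Siegel cycle} or a \emph{Cremer cycle}, according as $f^p$ is or is not conformally conjugate to a rotation near $x_0$. If $\lambda=e^{2\pi i\theta}$, we call $\theta$ the \emph{rotation number}. An irrational number has \emph{bounded type} if its continued fraction entries are bounded. Such numbers are dense, and by Siegel's theorem a cycle whose rotation number has bounded type is a Siegel cycle.

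We write $\D=D(0,1)$. The density of the hyperbolic metric of a domain $U$ is denoted by $\rho_U$, normalised so that $\rho_\D(z)=2/(1-|z|^2)$. Thus $\Delta\log\rho_U=\rho_U^2$.

\section{Contraction of the hyperbolic metric}
\label{defect}

Throughout this section, $V$ is an open subset of a disc $D(0,R)$, and $f$ is holomorphic on an open set containing $\overline V$ and constant on none of its components. As in \cite{PRW}, let $\Omega$ be the interior of the set of points whose orbits stay in $V$. Since $f$ is continuous and open,
\begin{equation}
\label{invariant}
\Omega=V\cap f^{-1}(\Omega).
\end{equation}
For a component $U$ of $\Omega$, let $U^+$ be the component containing $f(U)$.

\begin{lemma}
\label{basic}
\begin{enumerate}[(a)]
\item If $U$ is a component of $\Omega$, $\zeta\in V\cap\overline U$ and $f(\zeta)\in U^+$, then $\zeta\in U$.
\item Every attracting cycle in $V$ lies in $\Omega$. A component of $\Omega$ contains at most one attracting periodic point.
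\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we have $\zeta\in\Omega$ by (\ref{invariant}), and $\overline U\cap\Omega=U$.

An attracting cycle has arbitrarily small forward invariant neighbourhoods, which gives the first part of (b). If $x\in U$ is attracting and has period $p$, then the maps $f^{pn}$ are uniformly bounded on $U$ and tend to $x$ near $x$. By Vitali's theorem they tend to $x$ throughout $U$, so $U$ contains no other periodic point.
\end{proof}

For a compact set $Y\subset V$, put
\[ d(Y)=\inf_\gamma \diam f(\gamma), \]
where $\gamma$ runs over the paths in $\overline V$ from $Y$ to $\partial V$. Then $d(Y)>0$. Otherwise a sequence of such paths would have a Hausdorff limit which is a non-degenerate continuum on which $f$ is constant.

If a component $U$ of $\Omega$ contains no critical point, we define
\[ u_U(z)=\log\frac{\rho_U(z)}{|f'(z)|\,\rho_{U^+}(f(z))}\quad\text{for } z\in U, \]
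and $u_U=0$ on $V\setminus U$. Suppose that $x_0,\ldots,x_{p-1}$ is an attracting cycle with multiplier $\lambda$, and that the components $U_j$ containing the $x_j$ are free of critical points. The densities cancel around the cycle, so
\begin{equation}
\label{telescope}
\sum_{j=0}^{p-1}u_{U_j}(x_j)=\log\frac1{|\lambda|}\geq 1-|\lambda|.
\end{equation}

The important feature of the next lemma is that the bound does not depend on~$U$.

\begin{lemma}
\label{key}
Let $U$ be a component of $\Omega$ containing no critical point. Then $u_U$ is non-negative, continuous and subharmonic on $V$, and for each compact $Y\subset V$,
\begin{equation}
\label{upper}
u_U\leq\log\Big(1+\frac{R}{d(Y)}\Big)\quad\text{on } Y.
\end{equation}
\end{lemma}

\begin{proof}
Write $u=u_U$. On $U$ we have $u\geq0$ by the Schwarz--Pick lemma, and so
\[ \Delta u=\rho_U^2-|f'|^2(\rho_{U^+}\circ f)^2\geq0. \]

Fix $z\in U$. Consider the paths $\gamma:[0,1]\to\overline V$ such that $\gamma(0)=z$, $\gamma([0,1))\subset U$ and $\gamma(1)\in\partial V$. Let $t(z)$ be the infimum of the hyperbolic lengths in $U^+$ of the curves $f\circ\gamma|_{[0,1)}$, with $t(z)=\infty$ if there is no such path. We claim that
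\begin{equation}
\label{coth}
u(z)\leq\log\coth (t(z)/2).
\end{equation}

Let $\pi:\D\to U^+$ be a universal covering with $\pi(0)=f(z)$. Near $0$ there is a holomorphic map $h$ with $h(0)=z$ and $f\circ h=\pi$. Suppose that $h$ has been continued to a map $D(0,s)\to U$, where $s<\tanh(t(z)/2)$, and let $|w|=s$. The cluster set of $h(\tau w)$ as $\tau\uparrow1$ is connected and lies in the finite set $\overline V\cap f^{-1}(\pi(w))$, so $h(\tau w)$ has a limit $\zeta$. The curve $\tau\mapsto\pi(\tau w)$ has hyperbolic length less than $t(z)$, so $\zeta\notin\partial V$. By Lemma \ref{basic}(a), $\zeta\in U$. In particular $f'(\zeta)\neq0$, and $h$ continues to a neighbourhood of $w$, with values in $U$. As $w$ was arbitrary, $h$ continues to a larger disc.

It follows that $h$ continues to a map $D(0,s_0)\to U$, where $s_0=\tanh(t(z)/2)$. Then
\[ \rho_U(z)|h'(0)|\leq 2/s_0 \quad\text{and}\quad \rho_{U^+}(f(z))|f'(z)||h'(0)|=2, \]
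which proves (\ref{coth}).

Since $U^+\subset D(0,R)$, we have $\rho_{U^+}\geq2/R$. Hence $t(z)\geq 2d(Y)/R$ for $z\in U\cap Y$, and (\ref{upper}) follows from (\ref{coth}) and the inequality $\coth x\leq1+1/x$.

Finally, let $\zeta\in V\cap\partial U$ and let $Y\subset V$ be a closed disc centred at $\zeta$. By Lemma~\ref{basic}(a), $f(\zeta)\in\partial U^+$, so $U^+$ lies in the punctured disc
\[ P=D(f(\zeta),3R)\setminus\{f(\zeta)\}. \]
If $z\in U$ is close to $\zeta$, then each curve $f\circ\gamma$ in the definition of $t(z)$ starts close to the puncture and reaches a point at distance at least $d(Y)/4$ from it. The hyperbolic metric of $P$ is complete and $\rho_{U^+}\geq\rho_P$. Therefore $t(z)\to\infty$, and so $u(z)\to0$, as $z\to\zeta$ in $U$.

Thus $u$ is continuous on $V$. At points outside $U$ the sub-mean value inequality is trivial, so $u$ is subharmonic on $V$.
\end{proof}

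We combine this with the following standard form of Carleman's estimate. It results from the bound for harmonic measure in \cite[p.~116]{T} and the two constants theorem. For an open set $U$, let $\theta(t)$ be the angular measure of $U\cap\{|z|=t\}$. Put $\theta^*(t)=\infty$ if the whole circle lies in $U$, and $\theta^*(t)=\theta(t)$ otherwise.

\begin{lemma}[Tsuji]
\label{tsuji}
There is an absolute constant $C_0$ with the following property. Let $v$ be continuous and subharmonic on a neighbourhood of $\overline{D(0,s)}$, with $0\leq v\leq A$ on this disc and $v=0$ outside an open set $U$. Then, for $|z|<s/4$,
\[ v(z)\leq C_0A\exp\Big(-\pi\int_{2|z|}^{s/2}\frac{dt}{t\,\theta^*(t)}\Big). \]
\end{lemma}

Our estimates must not depend on the period, and for this we use an elementary inequality. For $b>0$, the function $a\mapsto e^{-b/a}/a$ is increasing on $(0,b]$. Consequently, with the convention $e^{-b/0}=0$,
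\begin{equation}
\label{super}
\sum_j e^{-b/a_j}\leq e^{-b/a}\quad\text{whenever } a_j\geq0 \text{ and } a=\sum_j a_j\leq b.
\end{equation}

\section{Proofs of theorems \ref{main} and \ref{explicit}}
\label{proofs}

We keep the notation of Section \ref{defect}. The \emph{local basin} of an attracting cycle in $V$ is the union of the components of $\Omega$ that meet the cycle. By Lemma \ref{basic}(b), different cycles have disjoint local basins. Theorem \ref{main} is a consequence of the following relation between the multiplier and the Euclidean area of the local basin.

\begin{theorem}
\label{areathm}
For each compact set $X\subset V$ there are constants $b,B>0$ with the following property. If an attracting cycle in $X$ has multiplier $\lambda$, and its local basin contains no critical point and has area $a\leq b$, then
\[ 1-|\lambda|\leq Be^{-b/a}. \]
\end{theorem}

\begin{proof}
Choose $s>0$ so that the closed $s$-neighbourhood $Y$ of $X$ lies in $V$, and put
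\[ A=\log(1+R/d(Y)),\qquad b=\pi s^2/16,\qquad B=C_0A. \]
Let $x_j$ be a point of the cycle, let $U_j$ be the component of $\Omega$ containing it, and put $a_j=\area U_j$. The $U_j$ are distinct, so $a=\sum a_j$.

Define $\theta$ and $\theta^*$ for $U_j$, using circles centred at $x_j$. Let $E$ be the set of $t\in(0,s/2)$ for which $\theta^*(t)=\infty$, and let $E'=(0,s/2)\setminus E$. Then
\[ \pi|E|^2\leq\int_E2\pi t\,dt\leq a_j\leq b, \]
so $|E|\leq s/4$ and $|E'|\geq s/4$. By the Cauchy--Schwarz inequality,
\[ \frac{s^2}{16}\leq\int_{E'}t\,\theta(t)\,dt\int_{E'}\frac{dt}{t\,\theta(t)}\leq a_j\int_0^{s/2}\frac{dt}{t\,\theta^*(t)}. \]
Lemmas \ref{key} and \ref{tsuji} now give $u_{U_j}(x_j)\leq Be^{-b/a_j}$. We sum over $j$ and apply (\ref{telescope}) and (\ref{super}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a bounded open set $V$ with $X\subset V$ and $\overline V\subset O$, and let $b,B$ be as in Theorem \ref{areathm}. The local basins are disjoint, while $V$ has finite area and contains only finitely many critical points. So, apart from finitely many exceptions, each attracting cycle $\mathcal C\subset X$ has a local basin which contains no critical point and whose area $a(\mathcal C)$ is so small that $a(\mathcal C)\leq b$ and $\log B\leq b/(2a(\mathcal C))$. For these cycles,
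\[ \log\frac{e}{1-|\lambda(\mathcal C)|}\geq\frac{b}{a(\mathcal C)}-\log B\geq\frac{b}{2a(\mathcal C)}. \]
Their contribution to (\ref{series}) is therefore at most $2\area(V)/b$. Each exceptional cycle contributes at most $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Part (a) is immediate, and shows that the multipliers can be listed as in (b). The numbers $1/L_n$, where $L_n=\log(e/(1-|\lambda_n|))$, are then non-increasing and summable. Hence $n/L_n\to0$, which is (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Take $V=D(0,R)$ and $Y=\overline{D(0,R/2)}$, and write $M=M(2R,f)$. Since $D(0,r)$ contains two attracting cycles, Lemma \ref{basic}(b) shows that
\begin{equation}
\label{notin}
D(0,r)\not\subset\Omega.
\end{equation}

We first estimate $d(Y)$. By (\ref{notin}), $f$ does not map $D(0,R/2)$ into itself. So $f(Y)$ contains a point of modulus at least $R/2$, as well as a periodic point of modulus less than $r$. Thus $M\geq R/2$ and $\diam f(Y)\geq R/4$.

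Let $\gamma$ be a path in $\overline V$ from $Y$ to $\partial V$, let $z_0\in\gamma$ and put $d=\diam f(\gamma)$. Then $|f-f(z_0)|$ is at most $d$ on $\gamma$ and at most $2M$ on $D(0,2R)$. By the Beurling projection theorem \cite[Theorem III.9.2]{GM}, the harmonic measure of $\gamma$ with respect to $D(0,2R)\setminus\gamma$ is at least an absolute constant $c\in(0,1)$ at every point of $Y\setminus\gamma$. The two constants theorem gives
\[ R/8\leq\max_Y|f-f(z_0)|\leq2M(d/2M)^c. \]
Since $2M\geq R$, it follows that $R/d(Y)\leq(16M/R)^{1/c}$. By Lemma \ref{key}, every function $u_U$ is therefore bounded on $Y$ by
\[ A=C_1\log(2+M/R), \]
where $C_1$ is an absolute constant. We may assume that $C_0A\geq1$.

Now take one of the cycles to be counted, with points $x_j$ lying in the components $U_j$ of $\Omega$. Its local basin lies in $D(0,R)$ and in the immediate basin, so it contains no critical point. Define $\theta_j$ for $U_j$, using circles centred at $0$. No circle of radius $t\in[2r,R/4]$ lies in $U_j$, for otherwise the maximum principle would give $D(0,t)\subset\Omega$, contrary to (\ref{notin}). Put
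\[ \ell=\log\frac{R}{8r},\qquad b=\pi\ell^2,\qquad a_j=\int_{2r}^{R/4}\theta_j(t)\,\frac{dt}t,\qquad a=\sum_ja_j. \]
Since $R\geq60r$ we have $\ell\geq2$, and so $a\leq2\pi\ell\leq b$. By the Cauchy--Schwarz inequality,
\[ \pi\int_{2r}^{R/4}\frac{dt}{t\,\theta_j(t)}\geq\frac b{a_j}. \]
Lemma \ref{tsuji}, with $s=R/2$, gives $u_{U_j}(x_j)\leq C_0Ae^{-b/a_j}$. By (\ref{telescope}) and (\ref{super}) we obtain $\eps\leq C_0Ae^{-b/a}$, that is,
\[ a\geq\frac{\pi\ell^2}{\log(C_0A/\eps)}. \]
The numbers $a$ belonging to different cycles have sum at most $2\pi\ell$, because the local basins are disjoint. So there are at most $(2/\ell)\log(C_0A/\eps)$ such cycles, which is (\ref{bound}).

The last assertion of the theorem holds because different attracting cycles have disjoint immediate basins.
\end{proof}

\section{Surgery in an unbounded Siegel disc}
\label{surgery}

The examples depend on two known theorems. The first, due to Graczyk and \'Swi\k{a}tek, extends work of Herman \cite{H}, who showed how the absence of critical points can force a Siegel disc to be unbounded.

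\begin{theorem}\cite{GS}
\label{gs}
If a holomorphic map has a Siegel disc which is compactly contained in its domain and whose rotation number has bounded type, then the boundary of the disc contains a critical point.
\end{theorem}

The second is Naishul's theorem \cite{N}; see also \cite{PM2}. We include in its statement the fact that attracting and repelling fixed points can be recognised topologically \cite[\S8]{Mil}.

\begin{theorem}
\label{naishul}
Suppose that two holomorphic germs are conjugate near their fixed points by an orientation-preserving homeomorphism. If one multiplier has modulus~$1$, then the two multipliers are equal.
\end{theorem}

Let $\cL_0$ be the set of non-linear $f\in\cL$ whose rotation number at $0$ has bounded type. This set is dense in $\cL$, as we see by replacing $f$ with
\[ \int_0^z e^{i\alpha+\beta\zeta}f'(\zeta)\,d\zeta \]
for suitable small real $\alpha$ and $\beta$.

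For $f\in\cL_0$, with rotation number $\theta$, put $R_\theta(w)=e^{2\pi i\theta}w$. Let $S$ be the Siegel disc at $0$, and let $\phi:\D\to S$ be a conformal isomorphism with $\phi(0)=0$ and $f\circ\phi=\phi\circ R_\theta$. By Theorem \ref{gs}, $S$ is unbounded.

The next result says that every small perturbation of $R_\theta$ can be seen in a small perturbation of $f$. The dilatation is controlled as in Shishikura's surgery \cite{Sh}, by limiting the number of visits of an orbit to the region where the map is not holomorphic. For the facts about quasiconformal maps that we use, see \cite{BF}.

\begin{proposition}
\label{transfer}
Let $f\in\cL_0$, $R>1$ and $\eta>0$. There exist $s\in(0,1)$ and $\delta>0$ with the following property. Let $g$ be holomorphic on $\D$, with $g(0)=0$ and $|g-R_\theta|\leq\delta$. Then there are a quasiconformal homeomorphism $\psi$ of $\C$ fixing $0$, and a map $F$ which is holomorphic and has no critical points on a neighbourhood of $\overline{D(0,R)}$, such that:
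\begin{enumerate}[(a)]
\item $|F(z)-f(z)|<\eta$ and $|\psi(z)-z|<\eta$ for $|z|\leq R$;
\item $F\circ\psi\circ\phi=\psi\circ\phi\circ g$ on $D(0,s)$;
\item $\psi\circ\phi$ is conformal near each attracting cycle of $g$ that lies in $D(0,s)$;
\item $F\circ\psi=\psi\circ f$ near each point of $D(0,R)\setminus S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V=D(0,R+2)$. Since $S$ is unbounded, there is a closed disc $\overline{D(w_0,3\tau)}$ in $\D\setminus\{0\}$ whose image under $\phi$ lies outside $V$. Let $\sigma=|w_0|$ and
\[ A=\{w:\sigma-\tau\leq|w|\leq\sigma+\tau\}. \]
Choose $s<\sigma-\tau$ so that $\phi(D(0,s))\subset\D$. Since $\theta$ is irrational, there exists $m\in\N$ such that each $w\in A$ satisfies
\begin{equation}
\label{dense}
|R_\theta^j(w)-w_0|\leq2\tau\quad\text{for some } j\leq m.
\end{equation}

We first define a quasiregular map $G$. Fix a smooth function $\chi:\C\to[0,1]$ which equals $1$ for $|w|\leq\sigma-\tau$ and $0$ for $|w|\geq\sigma+\tau$, and put
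\[ \tilde g=R_\theta+\chi\cdot(g-R_\theta). \]
By Cauchy's estimate, $\tilde g-R_\theta$ has $C^1$ norm $O(\delta)$, uniformly in $g$. So, for small $\delta$, the map $\tilde g$ is a diffeomorphism of $\D$ which is conformal outside $A$, and it is $K$-quasiconformal with $K=1+O(\delta)$. Define
\[ H=\phi\circ R_\theta^{-1}\circ\tilde g\circ\phi^{-1}\ \text{ on } S,\qquad H=\mathrm{id}\ \text{ on }\C\setminus S, \]
and let $G=f\circ H$. Then $G$ is a $K$-quasiregular local diffeomorphism of $\C$ which is holomorphic outside $\phi(A)$. It equals $f$ outside a compact subset of $S$, and $G\circ\phi=\phi\circ\tilde g$.

We have $|\tilde g^j-R_\theta^j|\leq j\delta$ on $\D$. So, if $m\delta\leq\tau$, it follows from (\ref{dense}) that
\begin{equation}
\label{exit}
\text{for each } z\in\phi(A)\text{ there exists } j\leq m\text{ with } G^j(z)\notin V.
\end{equation}

Next we define a Beltrami coefficient $\mu$. If $z\in V$ and the $G$-orbit of $z$ leaves $V$, let $n(z)$ be the first time it does so, and let $\mu(z)$ be the complex dilatation of $G^{n(z)}$ at $z$. Put $\mu=0$ at all other points of $\C$. By (\ref{exit}), at most $m$ of the points $G^i(z)$ with $0\leq i<n(z)$ lie in $\phi(A)$. Hence
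\[ |\mu|\leq\frac{K^m-1}{K^m+1}. \]

We claim that $G^*\mu=\mu$ on $V$. At points whose orbits leave $V$, this follows from the chain rule. An orbit which stays in $V$ never meets $\phi(A)$, by (\ref{exit}), so at its points $G$ is holomorphic and $\mu=0$. This proves the claim.

Let $\psi$ be the quasiconformal homeomorphism of $\C$ with complex dilatation $\mu$ that fixes $0$ and $1$. Then
\[ F=\psi\circ G\circ\psi^{-1} \]
is holomorphic on $\psi(V)$. It is locally injective, so it has no critical points there.

As $\delta\to0$ the number $m$ stays fixed, so $K^m\to1$. Therefore $\psi$, $\psi^{-1}$ and $H$ tend to the identity locally uniformly, and uniformly with respect to $g$. For small $\delta$ it follows that $\psi(V)\supset\overline{D(0,R)}$ and that (a) holds. Parts (b) and (d) follow from the definition of $G$. Finally, an attracting cycle of $g$ in $D(0,s)$ has a neighbourhood $W$ with $g(W)\subset W\subset D(0,s)$. The $G$-orbits of points of $\phi(W)$ stay in $V$, so $\mu=0$ on $\phi(W)$. This proves (c).
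\end{proof}

To pass from $F$ back to an entire function we use the following version of Runge's theorem.

\begin{lemma}
\label{runge}
Let $F$ be holomorphic, with no critical points, on a neighbourhood of $\overline{D(0,R)}$, and suppose that $F(0)=0$. Let $Z\subset D(0,R)\setminus\{0\}$ be finite and let $\eta>0$. For every $a$ sufficiently close to $F'(0)$ there is an entire function $h$ with no critical points such that
\begin{itemize}
\item $h(0)=0$ and $h'(0)=a$,
\item $h=F$ and $h'=F'$ on $Z$, and
\item $|h-F|<\eta$ on $\overline{D(0,R)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the Banach space of functions which are continuous on $\overline{D(0,R)}$ and holomorphic inside. Write $F'=e^k$ with $k\in\mathcal A$, and define
\[ \Phi(v)=\Big(v(0),\ (v(z))_{z\in Z},\ \Big(\int_0^ze^{v(\zeta)}\,d\zeta\Big)_{z\in Z}\Big),\qquad v\in\mathcal A. \]
The derivative $D\Phi(k)$ sends $p$ to $(p(0),(p(z))_z,(\int_0^zpe^k)_z)$. It is surjective, since we may take $p=e^{-k}P'$ for a polynomial $P$ with prescribed values and derivatives on $Z\cup\{0\}$. Polynomials are dense in $\mathcal A$, so there is a finite-dimensional space $\mathcal P$ of polynomials on which $D\Phi(k)$ is bijective.

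By the implicit function theorem, if $v$ is close to $k$ and $y$ is close to $\Phi(k)$, then $\Phi(v+p)=y$ for some small $p\in\mathcal P$. Take $v$ to be a polynomial, and obtain $y$ from $\Phi(k)$ by changing the first coordinate to the nearby value of $\log a$. Then $h(z)=\int_0^ze^{v+p}$ has the required properties.
\end{proof}

\section{Functions with infinitely many non-repelling cycles in a disc}
\label{examples}

Both constructions use the same family of polynomials. Let $\omega$ be a primitive $q$th root of unity, and let $0<\rho<1$, $n\in\N$ and $\kappa\in\C$. Define
\begin{equation}
\label{model}
g(w)=\omega w\big(1+\kappa w^{qn}(\rho^{qn}-w^{qn})\big).
\end{equation}
Then $g(0)=0$, $g'(0)=\omega$ and
\begin{equation}
\label{close}
|g(w)-\omega w|\leq2|\kappa|\quad\text{for } w\in\D,
\end{equation}
whatever the value of $n$. At each of the $qn$ solutions of $w^{qn}=\rho^{qn}$ we have
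\[ g(w)=\omega w\quad\text{and}\quad g'(w)=\omega(1-\kappa qn\rho^{2qn}). \]
These points therefore form $n$ cycles of period $q$ on the circle $\{|w|=\rho\}$, each with multiplier
\begin{equation}
\label{mult}
\lambda=(1-\kappa qn\rho^{2qn})^q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{generic}]
For $k\in\N$, let $\mathcal U_k$ be the set of $f\in\cL$ such that, for some $n\geq k$, the disc $D(0,1/k)$ contains $n$ attracting cycles with $1-|\lambda|>e^{-c_nn}$. Attracting cycles and their multipliers vary continuously under perturbation, so $\mathcal U_k$ is open. Every member of $\bigcap_k\mathcal U_k$ has the stated property. By Baire's theorem, it is enough to show that each $\mathcal U_k$ is dense.

Let $f\in\cL_0$, $R>1$ and $0<\eta<1/(2k)$, and take $s$ and $\delta$ from Proposition~\ref{transfer}. Choose a root of unity $\omega$, of order $q$ say, with $|\omega-e^{2\pi i\theta}|\leq\delta/2$, and put $\kappa=\delta/4$. Choose $\rho<s$ so that $|\phi(w)|<1/(2k)$ for $|w|\leq\rho$.

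With $q$, $\kappa$ and $\rho$ now fixed, we use the fact that $c_n\to\infty$ to choose $n\geq k$ such that
\[ e^{-c_nn}<\kappa qn\rho^{2qn}<1. \]
The multiplier (\ref{mult}) then satisfies $0<\lambda<1-e^{-c_nn}$.

By (\ref{close}), the polynomial (\ref{model}) satisfies $|g-R_\theta|\leq\delta$ on $\D$, so Proposition \ref{transfer} provides maps $\psi$ and $F$. By parts (a), (b) and (c) of that proposition, $F$ has $n$ cycles in $D(0,1/k)$ with multiplier $\lambda$. Also $F(0)=0$, and $F'(0)=\omega$ by Theorem~\ref{naishul}.

By Lemma \ref{runge}, with $Z=\emptyset$ and $a=\omega$, the map $F$ is a uniform limit on $\overline{D(0,R)}$ of members of $\cL$. Those close enough to $F$ belong to $\mathcal U_k$ and differ from $f$ by less than $2\eta$ on this disc. Since $\cL_0$ is dense in $\cL$, so is $\mathcal U_k$.

For the last statement, note that a polynomial with no critical points is affine, and so has at most one attracting cycle.
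\end{proof}

\begin{proof}[Proof of Theorem \ref{indiff}]
We construct functions $f_j\in\cL_0$, for $j\geq0$, and numbers $\lambda_1,\lambda_2,\ldots$ of modulus $1$. The number $\lambda_i$ will be a root of unity when $i$ is odd, and will have rotation number of bounded type when $i$ is even. The function $f_j$ will have distinct cycles $\mathcal C_{1,j},\ldots,\mathcal C_{j,j}$ in $\D\setminus\{0\}$, with multipliers $\lambda_1,\ldots,\lambda_j$.

Start with any $f_0\in\cL_0$. Given $f_j$, apply Proposition \ref{transfer} with $R=j+2$ and a small number $\eta_j$, to be specified below. Take $g$ as in (\ref{model}), with $n=1$, with $|\omega-e^{2\pi i\theta}|\leq\delta/2$, and with $\rho<s$ so small that $|\phi(w)|<1/2$ for $|w|\leq\rho$. As $\kappa$ ranges over the disc $\{|\kappa|<\delta/4\}$, the multiplier (\ref{mult}) covers a neighbourhood of $1$. We may therefore choose $\kappa$ so that it is a number $\lambda_{j+1}$ of the required kind.

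Let $\psi$ and $F$ be the resulting maps. The cycles $\mathcal C_{i,j}$ lie outside the Siegel disc $S$ of $f_j$ at $0$, since $S$ contains no periodic point other than $0$. By Proposition~\ref{transfer}(d), the sets $\mathcal C_{i,j+1}=\psi(\mathcal C_{i,j})$ are cycles of $F$. By Proposition \ref{transfer}(b), $F$ has a further cycle $\mathcal C_{j+1,j+1}$, in $\psi(S)\setminus\{0\}$, which corresponds to the cycle of $g$ on $\{|w|=\rho\}$. All these cycles lie in $\D\setminus\{0\}$ if $\eta_j$ is small. By Theorem \ref{naishul}, their multipliers are $\lambda_1,\ldots,\lambda_{j+1}$, and $F'(0)=\omega$.

Now apply Lemma \ref{runge}, where $Z$ is the union of these cycles and $a$ is a point of the unit circle close to $\omega$ whose rotation number has bounded type. We obtain a function $f_{j+1}\in\cL_0$ with the same cycles and multipliers, such that
\[ |f_{j+1}-f_j|<2\eta_j\quad\text{on } D(0,j+2). \]
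(It is non-linear provided that $\eta_j$ is small.)

At the step from $f_j$ to $f_{j+1}$, each periodic point already constructed moves by less than $\eta_j$. We choose $\eta_j<2^{-j}$, decreasing so quickly that the following holds for every $j$. The sum $\sum_{i\geq j}\eta_i$ is less than one third of the least distance between two of the periodic points constructed for $f_j$, and less than their distance from $\partial\D$.

Then $f_j$ converges locally uniformly to some $f\in\cL$. For each $i$, the cycles $\mathcal C_{i,j}$ converge as $j\to\infty$ to a cycle of $f$ in $\D$ with the same period and with multiplier $\lambda_i$, and these limit cycles are distinct. They are parabolic for odd $i$ and, by Siegel's theorem, they are Siegel cycles for even $i$. Since $f$ has no critical points and is clearly not affine, it is transcendental.
\end{proof}

\begin{remarks*}
\begin{enumerate}[1.]
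\item None of the functions in Theorems \ref{generic} and \ref{indiff} is strongly polynomial-like. More than this, their restrictions to the unit disc are not topologically conjugate to a restriction of any polynomial or rational map of degree at least two, since such maps have only finitely many non-repelling cycles.
\item Theorem \ref{main} gives no information on the arguments of the multipliers, or on the multipliers of indifferent cycles. The cycles inserted in this section all have multipliers close to $1$. We do not know whether $1$ is the only possible accumulation point for the multipliers of the non-repelling cycles in a compact set. Also, although the weight in (\ref{series}) is optimal, we do not know whether every sequence of moduli for which the series converges can be realised.
\end{enumerate}
\end{remarks*}

\end{document}
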